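\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\newcommand\K{\mathbb{K}}
\renewcommand\L{\mathbb{L}}
\newcommand\Kb{\overline{\mathbb{K}}}
\newcommand\Lb{\widetilde{\mathbb{L}}}
\renewcommand\O{\mathcal{O}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{A product formula for canonical volumes in positive characteristic}
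\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Kawamata's product formula for canonical volumes, and its logarithmic version, for separable fibrations in positive characteristic whose geometric generic fiber is birational to a smooth projective variety. We also prove that equality forces the fibration to be birationally isotrivial. No minimal model, finite generation or Frobenius splitting is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$. For a Weil $\Q$-divisor $D$ on a normal projective variety $X$ of dimension $n$, write
$$
\vol_X(D):=\limsup_{l\to\infty}\frac{h^0(X,\lfloor lD\rfloor)}{l^n/n!}.
$$
By a \emph{fibration} we mean a surjective morphism $f\colon X\to Y$ from a normal projective variety to a smooth projective variety whose generic fiber is geometrically integral. We put $m=\dim Y$ and $d=n-m$, and assume that both are positive. Let $\Kb$ be an algebraic closure of $\Bbbk(Y)$. The geometric generic fiber $X_{\Kb}$ can be non-normal even when $X$ is smooth. A \emph{smooth model of the fiber} is a smooth projective variety $F$ over $\Kb$ that is birational to $X_{\Kb}$.

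We also allow boundaries. Reduced divisors $B_X$, $B_Y$, $B_F$ on $X$, $Y$, $F$ are called \emph{compatible} if
\begin{itemize}
\item $B_Y$ and $B_F$ have simple normal crossings;
\item $f^{-1}(B_Y)\subseteq B_X$;
\item every divisorial valuation with center on $F$ in $B_F$ has center on $X_{\Kb}$ in $B_X$.
\end{itemize}
All three may be zero. Our main result is the following.

\begin{theorem}\label{main1}
Let $f\colon X\to Y$ be a fibration, $F$ a smooth model of the fiber, and $B_X,B_Y,B_F$ compatible boundaries. Put
$$
R:=K_X+B_X-f^*(K_Y+B_Y),\qquad R_F:=K_F+B_F .
$$
Then every big $\Q$-divisor $D_Y$ on $Y$ satisfies
\begin{equation}\label{product}
\frac{\vol_X(R+f^*D_Y)}{n!}\ \geq\ \frac{\vol_Y(D_Y)}{m!}\cdot\frac{\vol_F(R_F)}{d!}.
\end{equation}
\end{theorem}

\begin{corollary}\label{kawamata}
In this situation,
$$
\frac{\vol_X(K_X+B_X)}{n!}\ \geq\ \frac{\vol_Y(K_Y+B_Y)}{m!}\cdot\frac{\vol_F(K_F+B_F)}{d!}.
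$$
\end{corollary}

There is no restriction on $p$ or on the dimensions. The one hypothesis we cannot remove is the existence of $F$. It holds when the general fiber is smooth, and for every fibration with $d\leq 3$ by \cite{CP}. No resolution of $X$ is needed.

Over $\C$ and without boundaries, Corollary~\ref{kawamata} is due to Kawamata \cite{K}. Choi, Jung, Park and Won \cite{CJPW} derived it from an inclusion of Okounkov bodies and Viehweg's weak positivity theorem \cite{V}. They also showed that the logarithmic inequality can fail for boundaries with fractional coefficients. For logarithmic weak positivity over $\C$, see \cite{KP}. Proofs of Iitaka's subadditivity conjecture in characteristic zero have recently been announced; see \cite{Iit} and the references there.

These arguments do not carry over to characteristic $p$. The sheaf $f_*\omega_{X/Y}$ need not be weakly positive \cite{MB}. If the fiber is measured by its dualizing sheaf instead of a smooth model, then subadditivity of Kodaira dimension is false \cite{CEKZ}, and the product formula already fails for surfaces (Example~\ref{raynaud}). The positive results known to us impose further conditions. Chen and Zhang \cite{CZ} treat relative dimension one. Patakfalvi assumes relative ampleness and $F$-purity in \cite{P1}, and a non-nilpotent Hasse--Witt matrix in \cite{P2}. Ejiri \cite{E} assumes that the canonical ring of the fiber is finitely generated and Frobenius stable in large degrees.

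We prove instead an asymptotic form of weak positivity, Proposition~\ref{extension}, which needs none of these conditions. Roughly speaking, high powers of the pluricanonical forms of $F$ extend to $X$ after an arbitrarily small correction. The tool is the relative Frobenius trace, used for positivity in \cite{P1,E}. It adds one copy of $R$ to a linear series at no cost on the base, provided the series is sufficiently ample on $F$. Since $R_F$ need not be nef, this step cannot simply be repeated. We restore ampleness periodically by splitting off a pluricanonical form, an idea taken from P\u{a}un's proof \cite{Pa} of Siu's theorem on invariance of plurigenera.

Our second result concerns equality. We call $f$ \emph{birationally isotrivial} if $X_{\Kb}$ is birational to the base change of a variety over $\Bbbk$.

\begin{theorem}\label{main2}
In the situation of Theorem~\ref{main1}, assume that $R_F$ is big and that $f$ is not birationally isotrivial. Let $H$ be an ample divisor on $Y$.
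\begin{enumerate}
\item There is $c>0$ such that $\vol_X(R+tf^*H)\geq c\,t^{m-1}$ for all small rational $t>0$.
\item The inequality \eqref{product} is strict for every big $D_Y$.
\end{enumerate}
\end{theorem}

When $X$ is smooth and $Y$ is a curve, (1) says that $R$ is big. Over $\C$, the statement that equality implies isotriviality was expected by Kawamata and is proved in \cite{CJPW}, using the known positivity of $K_{X/Y}$ in terms of the variation. We argue instead with heights of Chow forms, in the spirit of Koll\'ar's ampleness lemma \cite{Ko}. The converse is false: the inequality can be strict for an isotrivial fibration (Example~\ref{isotrivial}).

Section~\ref{prelim} collects what we need about the Cartier operator and heights. Section~\ref{proofs} contains the proofs of the results above, and Section~\ref{examples} gives examples.

\section{Preliminaries}\label{prelim}

We keep the notation of Theorem~\ref{main1} and fix an effective ample divisor $H$ on $Y$. The letter $q=p^e$ always denotes a power of $p$. Put
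$$
\K=\Bbbk(Y),\qquad \L=\Bbbk(X),\qquad \Lb=\L\otimes_\K\Kb=\Kb(F).
$$
The extension $\L/\K$ is separable. Fix nonzero forms $\theta_0\in\Omega^m_{\K/\Bbbk}$ and $\eta_0\in\Omega^d_{\L/\K}$, and take
$$
K_Y=\dv(\theta_0),\qquad K_X=\dv(\theta_0\wedge\eta_0),\qquad K_F=\dv(\eta_0).
$$
Sections of divisors are regarded as rational functions, so that $H^0(X,D)\subseteq\L$ and $H^0(F,M)\subseteq\Lb$. For $\Kb$-subspaces $V,V'\subseteq\Lb$, we write $VV'$ for the span of the products and $V^{[q]}$ for the subspace $\{v^q\mid v\in V\}$.

For an integral Weil divisor $D$ on $X$, define
$$
W(D):=\text{the $\Kb$-span of $H^0(X,D)$ in $\Lb$},\qquad
W_\infty(D):=\bigcup_{b\geq0}W(D+bf^*H).
$$
Then $W(D)W(D')\subseteq W(D+D')$, and $\dim W(D)$ is the largest number of $\K$-linearly independent elements of $H^0(X,D)$.

Let $Z\subseteq X_{\Kb}$ be the geometric generic fiber of the smooth locus of $X$, and let $\pi\colon Z'\to Z$ be its normalization. The complement of $Z$ has codimension at least two. Normality of $X$ and flat base change give $W_\infty(D)=H^0(Z,D|_Z)$. This is contained in the finite dimensional space
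$$
W'(D):=H^0\big(Z',\pi^*(D|_Z)\big).
$$

\begin{lemma}\label{descent}
Let $M$ be a base point free divisor on $F$ with $H^0(F,M)\subseteq W'(D)$. Then
$$
H^0(F,aR_F+jM)\subseteq W_\infty(aR+jD)\qquad\text{for all } a\geq1,\ j\geq0.
$$
In particular, $H^0(F,aR_F)\subseteq W_\infty(aR)$.
\end{lemma}

\begin{proof}
The variety $Z$ is a local complete intersection with dualizing sheaf $\O_Z(K_X-f^*K_Y)$. So it is enough to check that an element $u$ of the left hand side is a section of $\O_Z(aR+jD)$ at each point $z\in Z$ of codimension one. By duality for $\pi$, we have $(\pi_*\omega_{Z'})_z=\mathfrak c\cdot\omega_{Z,z}$ as modules of rational $d$-forms. Here $\mathfrak c$ is the conductor, which is an ideal both of $\O_{Z,z}$ and of its normalization.

Let $z'\in Z'$ lie over $z$, and let $x\in F$ be the center of the corresponding valuation. Choose $s\in H^0(F,M)$ generating $\O_F(M)$ at $x$. Then $us^{-j}\eta_0^{\otimes a}$ is a section of $\omega_F(B_F)^{\otimes a}$ near $x$. If $x\notin B_F$, this form is regular at $z'$. If $x\in B_F$, it has a pole of order at most $a$ at $z'$, and $z\in B_X$ by compatibility. In both cases it is a section of $\omega_{Z'}(\pi^*B_X)^{\otimes a}$ at $z'$. Since $s\in W'(D)$ and $z'$ was arbitrary, we get
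$$
u\in\mathfrak c^a\cdot\O_Z(aR+jD)_z\subseteq\O_Z(aR+jD)_z .
$$
For the last assertion take $M=0$ and $D=0$.
\end{proof}

Next we recall the Cartier operator $C$ on the top degree forms of a function field over a perfect field; see \cite[\S1.3]{BK}. Let $z_1,\dots,z_r$ be a $p$-basis, and write $\dlog z=\bigwedge_i dz_i/z_i$. The iterate $C^e$ is additive, and
\begin{equation}\label{cartier}
C^e(g^qz^\gamma\dlog z)=
\begin{cases}
gz^{\gamma/q}\dlog z&\text{if }\gamma\in q\Z^r,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For a prime divisor $P$ on a normal model, applying this in local coordinates gives
\begin{equation}\label{order}
\ord_P(C^e\omega)+1\ \geq\ \frac{\ord_P(\omega)+1}{q}.
\end{equation}
In particular, $C^e$ preserves regular forms and forms with simple poles.

Let $C$ be the Cartier operator of $\Lb/\Kb$, and define $T\colon\Lb\to\Lb$ by $T(u)\eta_0=C(u\eta_0)$. Thus $T^e(g^qu)=gT^e(u)$ for $g\in\Lb$. The next lemma controls the poles of $T^eu$ along all divisors of $X$, including the vertical ones.

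\begin{lemma}\label{trace}
If $u\in H^0(X,R+qD+bf^*H)$, then
$$
(T^eu)^q\in H^0\big(X,q(R+D)+bf^*H\big).
$$
\end{lemma}

\begin{proof}
Let $P\subseteq X$ be a prime divisor and $\delta\in\{0,1\}$ its coefficient in $B_X$. Choose coordinates $y_1,\dots,y_m$ on $Y$ at a general closed point of $f(P)$ such that $B_Y$ is given by $y_1\cdots y_c=0$. If $c>0$, then $f(P)\subseteq B_Y$, so $\delta=1$. Put $y'=y_{c+1}\cdots y_m$. The form $\theta=y'\dlog y$ generates $\omega_Y(B_Y)$ locally. For $\eta\in\Omega^d_{\L/\K}$ set
$$
o(\eta):=\ord_P(\theta\wedge\eta)+\delta .
$$
Then $o(\eta_0)$ is the coefficient of $P$ in $R$.

Let $\tau$ be a local equation of $D$ at the generic point of $P$, and $h$ a local equation of $H$. The form $\eta=u\tau^qh^b\eta_0$ satisfies $o(\eta)\geq0$. Let $x_1,\dots,x_d$ be a separating transcendence basis of $\L/\K$. Then $(y,x)$ is a $p$-basis of $\L$, and $x$ is a $p$-basis of $\Lb$. Write
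$$
\eta=\sum_{\alpha,\beta}g_{\alpha\beta}^q\,y^\alpha x^\beta\dlog x,\qquad g_{\alpha\beta}\in\L,
$$
where $0\leq\beta_i<q$, while $-q<\alpha_i\leq0$ for $i\leq c$ and $0\leq\alpha_i<q$ for $i>c$. Put $\eta_\alpha=g_{\alpha0}\dlog x$. The $y_i$ are constants for $C$, so $C^e\eta=\sum_\alpha y^{\alpha/q}\eta_\alpha$. Hence
$$
(T^eu)^q\,\tau^qh^b=\sum_\alpha y^\alpha(\eta_\alpha/\eta_0)^q\in\L .
$$
It remains to prove that
\begin{equation}\label{needed}
\ord_P(y^\alpha)+q\,o(\eta_\alpha)\geq0\qquad\text{for every }\alpha .
\end{equation}
Let $C_\L$ be the Cartier operator of $\L/\Bbbk$. By \eqref{cartier},
$$
\theta\wedge\eta_\alpha=C_\L^e\big(y^{-\alpha}(y')^{q-1}\,\theta\wedge\eta\big).
$$
If $\delta=1$, then \eqref{order} gives $q\,o(\eta_\alpha)\geq-\ord_P(y^\alpha)+o(\eta)$, and \eqref{needed} follows. If $\delta=0$, then $c=0$, so both $y^\alpha$ and $y^{-\alpha}(y')^{q-1}$ are regular along $P$. Thus $\theta\wedge\eta_\alpha$ is regular along $P$, and \eqref{needed} follows again.
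\end{proof}

As $(F,B_F)$ has simple normal crossings, $T$ induces a surjection of sheaves $\mathrm{Fr}_*\O_F(R_F)\to\O_F(R_F)$. Let $\mathcal B$ be its kernel. By Fujita's vanishing theorem \cite{F}, there is an ample divisor $A_0$ on $F$ such that $H^1(F,\mathcal B(M))=0$ whenever $M-A_0$ is nef.

\begin{definition}
A divisor $M$ on $F$ is \emph{good} if it is base point free and $M-A_0$ is nef.
\end{definition}

This property depends only on the linear equivalence class of $M$. If $M$ is good, then it is ample and $H^1(F,\mathcal B(p^iM))=0$ for all $i\geq0$. Therefore
\begin{equation}\label{surj}
T^e\big(H^0(F,R_F+qM)\big)=H^0(F,R_F+M)\qquad\text{for all }e\geq0 .
\end{equation}

Finally we recall heights; see \cite[Chapter 1]{BG}. Let $\K'/\K$ be a finite extension and $\rho\colon Y'\to Y$ the normalization of $Y$ in $\K'$. The height of $z=[z_0:\dots:z_N]\in\P^N(\K')$ is
$$
h(z):=\frac1{[\K':\K]}\sum_{P}\max_i(-\ord_Pz_i)\,\big(P\cdot\rho^*H^{m-1}\big),
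$$
where $P$ runs over the prime divisors of $Y'$. This defines a function $h\colon\P^N(\Kb)\to\R_{\geq0}$, which vanishes exactly on $\P^N(\Bbbk)$. If $\phi$ is given by forms of degree $\delta$ over $\Bbbk$ that do not all vanish at $z$, then $h(\phi(z))\leq\delta h(z)$. The height $h(V)$ of a subvariety $V\subseteq\P^r_{\Kb}$ is the height of the vector of coefficients of its Chow form.

\begin{lemma}\label{chow}
Let $\mathcal V\subseteq Y\times\P^r$ be a subvariety dominating $Y$ whose geometric generic fiber is a variety $V$ of dimension $d$. Let $\xi$ be the hyperplane class of $\P^r$. Then $h(V)\leq(\xi^{d+1}\cdot H^{m-1}\cdot\mathcal V)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the push-forward of $\xi^{d+1}\cdot\mathcal V$ to $Y$, a divisor class. Consider the variety of tuples consisting of a point of $\mathcal V$ and $d+1$ hyperplanes through it. Its push-forward to $Y\times(\check\P^r)^{d+1}$ is an effective divisor of class $\Lambda+\deg(V)\sum_i\xi_i$, where the $\xi_i$ are the hyperplane classes of the dual spaces. This divisor is defined by a multihomogeneous form with coefficients in $H^0(Y,\Lambda)$, whose height is therefore at most $\Lambda\cdot H^{m-1}$. Over $\Kb$ this form is, up to a scalar, a positive power of the Chow form of $V$. Gauss's lemma completes the proof.
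\end{proof}

\begin{lemma}\label{orbit}
Let $V\subseteq\P^r_{\Kb}$ be a subvariety and $G=\mathrm{GL}_{r+1}$. If $\inf_{g\in G(\Kb)}h(gV)=0$, then some $gV$ is defined over $\Bbbk$.
\end{lemma}

\begin{proof}
Let $z\in\P^N(\Kb)$ be the Chow point of $V$. Let $S\subseteq\P^N_\Bbbk$ be the smallest closed subset with $G(\Kb)z\subseteq S(\Kb)$. It is irreducible and $G$-stable, and every nonempty $G$-stable open subset of $S$ contains the whole orbit of $z$.

Let $\phi$ be a $G$-invariant rational function on $S$. The open set where $\phi$ is regular is $G$-stable. It is covered by finitely many open sets on which $\phi$ is a quotient of forms of the same degree. Hence there is a constant $\delta$ such that
$$
h(\phi(z))=h(\phi(gz))\leq\delta\,h(gz)\qquad\text{for all }g\in G(\Kb).
$$
So $\phi(z)\in\Bbbk$, and $\phi$ is constant by the minimality of $S$. By Rosenlicht's theorem \cite{Ro}, invariant rational functions separate general orbits. Thus $S$ has an open orbit. It contains $z$ and a $\Bbbk$-point, so $gz\in\P^N(\Bbbk)$ for some $g\in G(\Kb)$. The equations obtained from this Chow form define $gV$ over $\Bbbk$.
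\end{proof}

\section{Proofs of main results}\label{proofs}

We first introduce the sections on the fiber that extend to $X$ after taking a Frobenius power and a small twist.

\begin{definition}
For $0<t\in\Z[1/p]$, let $N(D,t)$ be the $\Kb$-span of all $g\in\Lb$ such that
$$
g^q\in H^0(X,qD+qtf^*H)
$$
for some $q$ with $qt\in\Z$. Put $N(D):=\bigcap_tN(D,t)$.
\end{definition}

We have $W(D)\subseteq N(D,t)\subseteq W'(D)$. These spaces are finite dimensional and increase with $t$, so $N(D)=N(D,t)$ for all small $t$. If the condition on $g$ holds for one $q$, it holds for all larger $q$. Therefore
\begin{equation}\label{power}
N(D,t)^{[q]}\subseteq W(qD+qtf^*H)\qquad\text{for }q\gg0 .
\end{equation}
In the other direction, Lemma~\ref{trace} and the semilinearity of $T^e$ give
\begin{equation}\label{root}
T^e\big(W(R+qD+qtf^*H)\big)\subseteq N(R+D,t)\qquad\text{whenever }qt\in\Z .
\end{equation}

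\begin{lemma}\label{step}
If $M$ is a good divisor on $F$ and $H^0(F,M)\subseteq N(D)$, then
$$
H^0(F,R_F+M)\subseteq N(R+D).
$$
\end{lemma}

\begin{proof}
Fix $t$. By \eqref{power}, there is a power $q_0$ of $p$ such that
$$
V:=H^0(F,M)^{[q_0]}\subseteq W(q_0D+q_0tf^*H).
$$
The space $V$ is a base point free subsystem of the ample divisor $q_0M$, so it defines a finite morphism from $F$ to a projective space. Applying Serre's theorems to the direct image of $\O_F(R_F)$, we find $j_0$ such that
$$
H^0(F,R_F+jq_0M)=V^{j-j_0}\,H^0(F,R_F+j_0q_0M)\qquad\text{for all }j\geq j_0 .
$$
By Lemma~\ref{descent}, the last factor lies in $W(R+j_0q_0D+bf^*H)$ for some $b$. Taking $j=q/q_0$ with $q$ large, we obtain
$$
H^0(F,R_F+qM)\subseteq W\big(R+qD+(qt+b)f^*H\big)\subseteq W(R+qD+2qtf^*H).
$$
Now apply $T^e$. By \eqref{surj} and \eqref{root}, we get $H^0(F,R_F+M)\subseteq N(R+D,2t)$. Since $t$ was arbitrary, the lemma follows.
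\end{proof}

The following proposition replaces weak positivity in both main theorems.

\begin{proposition}\label{extension}
Assume that $R_F$ is big. Let $a\geq1$ be such that $E:=H^0(F,aR_F)\neq0$, and let $0<\eps<1$. Then for all $l\gg0$ and all integers $i$ with $0\leq ia\leq(1-\eps)l$, there is a nonzero $g\in\Lb$ such that
$$
gE^i\subseteq W\big(lR+\lfloor\eps l\rfloor f^*H\big).
$$
\end{proposition}

\begin{proof}
Choose a divisor $A$ on $F$ such that $A+jR_F$ is good for $0\leq j<a$. Since $R_F$ is big, we may replace $A$ by a linearly equivalent divisor and assume that $A\leq a_0R_F$ for some $a_0\geq1$. By Lemma~\ref{descent}, there is an integer $t_0\geq0$ such that
$$
H^0(F,A)\subseteq W(a_0R+t_0f^*H),\qquad E\subseteq W(aR+t_0f^*H).
$$
Put $D_k:=(ka+a_0)R+t_0f^*H$. The coefficient of $f^*H$ here does not depend on $k$. We claim that
\begin{equation}\label{tower}
E^k\,H^0(F,A)\subseteq N(D_k)\qquad\text{for all }k\geq0 .
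\end{equation}
This is clear for $k=0$. Assume it for $k$, and let $\sigma$ be a product of $k$ nonzero elements of $E$. Then
$$
H^0(F,A-\dv\sigma)=\sigma H^0(F,A)\subseteq N(D_k).
$$
The divisors $A-\dv\sigma+jR_F$ are good for $0\leq j<a$, so we can apply Lemma~\ref{step} $a$ times. This yields $\sigma H^0(F,A+aR_F)\subseteq N(D_{k+1})$. The left hand side contains $\sigma E\,H^0(F,A)$, which proves \eqref{tower} for $k+1$.

Now fix $k$ with $\eps ka>\max\{a_0,t_0+1\}$, and fix a nonzero $w\in H^0(F,A)$. By \eqref{tower} and \eqref{power}, there is $q$ with
$$
(wE^k)^{[q]}\subseteq W(qD_k+qf^*H).
$$
Let $r=\dim E$ and $i_j=(jk+r)q$ for $j\geq0$. Every monomial of degree $i_j$ in a basis of $E$ is divisible by the $q$-th power of a monomial of degree $jk$. Hence $E^{i_j}=\big((E^k)^{[q]}\big)^jE^{rq}$, and so
$$
w^{qj}E^{i_j}\subseteq W(l_jR+b_jf^*H),
$$
where
$$
l_j=jq(ka+a_0)+rqa,\qquad b_j=jq(t_0+1)+rqt_0 .
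$$

Choose $a_1\geq1$ such that $H^0(F,cR_F)\neq0$ for all $c\geq a_1$. Given a large $l$, let $j$ be the largest integer with $l_j\leq l-a_1$. Then $c=l-l_j$ lies in a finite set independent of $l$. By Lemma~\ref{descent}, the space $W(cR+bf^*H)$ contains some $w'\neq0$, with $b$ independent of $l$. Thus
$$
w'w^{qj}E^{i_j}\subseteq W\big(lR+(b_j+b)f^*H\big).
$$
As $l\to\infty$,
$$
\frac{i_ja}{l}\longrightarrow\frac{ka}{ka+a_0}>1-\eps,\qquad
\frac{b_j+b}{l}\longrightarrow\frac{t_0+1}{ka+a_0}<\eps .
$$
So for $l\gg0$ we have $i\leq i_j$ and $b_j+b\leq\lfloor\eps l\rfloor$. We can take $g=w'w^{qj}s^{i_j-i}$ with $0\neq s\in E$.
\end{proof}

\begin{corollary}\label{rank}
Assume that $R_F$ is big, and let $D_Y$ be a big $\Q$-divisor on $Y$. Then
$$
\liminf_{l\to\infty}\frac{\dim W\big(l(R+f^*D_Y)\big)}{l^d/d!}\ \geq\ \vol_F(R_F),
$$
where $l$ runs over the integers for which $lD_Y$ is integral.
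\end{corollary}

\begin{proof}
Let $\eps>0$ be small. For large $l$, the divisor $lD_Y-\lfloor\eps l\rfloor H$ has a nonzero section. So by Proposition~\ref{extension}, the numerator is at least $\dim E^{\lfloor(1-\eps)l/a\rfloor}$, where $E=H^0(F,aR_F)$. Fujita's approximation theorem, in the characteristic free form \cite[Theorem 3.3]{LM}, says that
$$
\lim_{i\to\infty}\frac{\dim E^i}{(ia)^d/d!}\geq\vol_F(R_F)-\eps
$$
if $a$ is large. Hence the lower limit is at least $(1-\eps)^d(\vol_F(R_F)-\eps)$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
We may assume that $R_F$ is big. Let $0<\delta<1$ be rational and $l$ sufficiently divisible. Take a maximal set of $\K$-linearly independent sections of $l(R+\delta f^*D_Y)$, and multiply them by a basis of $H^0(Y,l(1-\delta)D_Y)\subseteq\K$. The products are linearly independent over $\Bbbk$. Thus
$$
h^0\big(X,l(R+f^*D_Y)\big)\geq\dim W\big(l(R+\delta f^*D_Y)\big)\cdot h^0\big(Y,l(1-\delta)D_Y\big).
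$$
By Corollary~\ref{rank}, applied to $\delta D_Y$,
$$
\frac{\vol_X(R+f^*D_Y)}{n!}\geq(1-\delta)^m\,\frac{\vol_Y(D_Y)}{m!}\cdot\frac{\vol_F(R_F)}{d!}.
$$
Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{kawamata}]
If $K_Y+B_Y$ is not big, the right hand side is zero. Otherwise take $D_Y=K_Y+B_Y$ in Theorem~\ref{main1}.
\end{proof}

For Theorem~\ref{main2} we need a birational linear system in one fixed degree.

\begin{lemma}\label{birational}
If $R_F$ is big, then $N(bR)$ defines a birational map of $F$ onto its image for some $b\geq1$.
\end{lemma}

\begin{proof}
Choose $a$ such that $E=H^0(F,aR_F)$ is birational. There are $s_0,\dots,s_d\in E$ for which the functions $x_i=s_i/s_0$ form a $p$-basis of $\Lb$. Put $b=2(d+1)a+1$, and choose $t<1$ with $N(bR)=N(bR,t)$. For large $q$, apply Proposition~\ref{extension} with
$$
\eps=t/b,\qquad l=q(b-1)+1,\qquad i=(d+1)q .
$$
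Since $\eps l\leq qt$, we get $g\neq0$ with
$$
gE^{(d+1)q}\subseteq W\big(R+q(b-1)R+qtf^*H\big).
$$
By \eqref{cartier}, there is $\beta\in\{0,\dots,q-1\}^d$ with $T^e(gx^\beta)\neq0$. Put $u=gx^\beta s_0^{dq}\in gE^{dq}$. Then $T^eu\neq0$. For every $s\in E$, the inclusion \eqref{root} gives
$$
s\,T^eu=T^e(us^q)\in N(bR,t).
$$
So $N(bR)$ contains the birational system $(T^eu)E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Replacing $H$ by an effective divisor linearly equivalent to a multiple, we may assume that it is the divisor fixed in Section~\ref{prelim}.

\smallskip
(1) Let $b$ be as in Lemma~\ref{birational}, and let $r+1=\dim N(bR)$. Each basis of $N(bR)$ maps $F$ birationally onto a subvariety of $\P^r_{\Kb}$, and these subvarieties form one orbit under $\mathrm{GL}_{r+1}(\Kb)$. Since $f$ is not birationally isotrivial, Lemma~\ref{orbit} shows that their heights are bounded below by some $h_0>0$.

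Let $0<t\in\Z[1/p]$ be so small that $N(bR)=N(bR,t)$. By definition, this space has a basis $e_0,\dots,e_r$ such that
$$
e_i^q\in H^0\big(X,q(bR+tf^*H)\big)\qquad(0\leq i\leq r)
$$
for some $q$. Let $V\subseteq\P^r_{\Kb}$ be the image of $F$ for this basis. Let $\mathcal V\subseteq Y\times\P^r$ be the image of the rational map
$$
\phi=\big(f,[e_0^q:\dots:e_r^q]\big)\colon X\dashrightarrow Y\times\P^r .
$$
The function field $\L_0\subseteq\L$ of $\mathcal V$ satisfies
$$
\L_0\otimes_\K\Kb=\Kb(e_1^q/e_0^q,\dots,e_r^q/e_0^q)=\Lb^{\,q}.
$$
Hence $\phi$ has degree $[\Lb:\Lb^{\,q}]=q^d$. The geometric generic fiber of $\mathcal V$ is the image of $V$ under the $q$-th power map on coordinates. The coefficients of its Chow form are the $q$-th powers of those for $V$. So Lemma~\ref{chow} gives
$$
(\xi^{d+1}\cdot H^{m-1}\cdot\mathcal V)\geq q\,h(V)\geq qh_0 .
$$

On the normalized graph of $\phi$, the pull-back of $\xi+qtH$ is nef. The sections of its multiples are sections of the corresponding multiples of $q(bR+2tf^*H)$ on $X$. Therefore
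$$
q^n\vol_X(bR+2tf^*H)\ \geq\ q^d\big((\xi+qtH)^n\cdot\mathcal V\big)\ \geq\ q^d(qt)^{m-1}\,qh_0 .
$$
As $n=m+d$, the powers of $q$ cancel, and $\vol_X(bR+2tf^*H)\geq h_0t^{m-1}$. Homogeneity and monotonicity of the volume now give (1).

\smallskip
(2) Suppose that equality holds in \eqref{product}. We may assume that $D_Y$ is effective. We claim that
\begin{equation}\label{small}
\vol_X(R+\delta f^*D_Y)\leq\delta^m\vol_X(R+f^*D_Y)\qquad\text{for rational }0<\delta<1 .
\end{equation}
Since $cD_Y-H$ is $\Q$-linearly equivalent to an effective divisor for large $c$, the claim gives $\vol_X(R+tf^*H)=O(t^m)$ as $t\to0$. This contradicts (1).

To prove the claim we use a flag of fiber type, as in \cite{CJPW}. Volumes and the numbers $\dim W(D)$ do not change under extension of $\Bbbk$, so we may assume that $\Bbbk$ is uncountable. Let $y\in Y$ be a very general closed point. Then $X_y$ is integral, and for every rational $\delta>0$ and every divisible $l$, the restrictions to $X_y$ of the sections of $l(R+\delta f^*D_Y)$ form a space of dimension $\dim W(l(R+\delta f^*D_Y))$.

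Choose a point $x\in X_y$ at which $f$ is smooth, outside the supports of $R$ and $f^*D_Y$. Extend local coordinates at $y$ to local coordinates at $x$. The lexicographic order, with the coordinates of $Y$ first, defines valuations on $X$, $Y$ and $X_y$ with values in $\Z^m\times\Z^d$, $\Z^m$ and $\Z^d$. Write $\Delta(\cdot)$ for the associated Okounkov bodies, that is, the closures of the sets of normalized values of sections. The Euclidean volume of the body of a big divisor $D$ on $X$ is $\vol_X(D)/n!$, and likewise on $Y$; see \cite{LM,KK}, whose results on graded linear series cover Weil divisors.

Let $\Pi_\delta\subseteq\R^d$ be the Okounkov body of the series of restrictions to $X_y$ of sections of multiples of $R+\delta f^*D_Y$. Then
$$
\{0\}\times\Pi_\delta\subseteq\Delta(R+\delta f^*D_Y).
$$
The body $l\Pi_\delta$ contains at least $\dim W(l(R+\delta f^*D_Y))$ lattice points. So by Corollary~\ref{rank}, $\Pi_\delta$ has volume at least $\vol_F(R_F)/d!$. These compact sets decrease as $\delta$ decreases, so the same bound holds for $\Pi:=\bigcap_\delta\Pi_\delta$. Multiplication of sections gives
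\begin{equation}\label{minkowski}
\Delta(R+\delta f^*D_Y)+\big((1-\delta)\Delta(D_Y)\times\{0\}\big)\subseteq\Delta(R+f^*D_Y).
\end{equation}
Letting $\delta\to0$, we obtain
\begin{equation}\label{box}
\Delta(D_Y)\times\Pi\subseteq\Delta(R+f^*D_Y).
\end{equation}

By the assumed equality, the two convex bodies in \eqref{box} have the same positive volume, so they coincide. The right hand side of \eqref{minkowski} is then
$$
\big(\delta\Delta(D_Y)\times\Pi\big)+\big((1-\delta)\Delta(D_Y)\times\{0\}\big).
$$
Comparing support functions, we can cancel the common summand. This gives
$$
\Delta(R+\delta f^*D_Y)\subseteq\delta\Delta(D_Y)\times\Pi ,
$$
and \eqref{small} follows by taking volumes.
\end{proof}

\begin{remark}
The proof of \eqref{box} uses only that $R_F$ and $D_Y$ are big. Suppose that $X$ and the general fiber are smooth, the boundaries are zero, and $Y$ and $F$ are of general type. Then $\Pi\subseteq\Delta(K_{X_y})$, and the volume bound forces these two bodies to be equal. So the inclusion
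$$
\Delta(K_Y)\times\Delta(K_{X_y})\subseteq\Delta(K_X)
$$
of \cite{CJPW} also holds in characteristic $p$ for the flags above.
\end{remark}

\section{Examples}\label{examples}

All boundaries in this section are zero. The first example shows that the smooth model cannot be replaced by the fiber itself.

\begin{example}\label{raynaud}
Let $p\geq5$, and let $f\colon X\to Y$ be a Raynaud surface \cite{Ra}, obtained as a double cover of a ruled surface over a Tango curve $Y$. The surface $X$ is smooth. Its fibers are irreducible curves of the form $v^2=u^p+c$, of arithmetic genus $(p-1)/2$. Their points at infinity form a section $S$, and $\deg K_Y=2ps$ where $s=S^2>0$. Adjunction on a fiber $X_y$ and on $S$ gives
$$
K_X\equiv(p-3)S+(p+2)s\,X_y .
$$
This divisor is nef, and
$$
\vol_X(K_X)=(p-3)(3p+1)s<4p(p-3)s=2\deg K_Y\cdot\deg\omega_{X_y}.
$$
There is no conflict with Corollary~\ref{kawamata}, since the smooth model of the fiber is $\P^1$.
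\end{example}

The last two examples show that both strict inequality and equality occur for isotrivial fibrations.

\begin{example}\label{isotrivial}
Let $p\neq2$. Let $Y'\to Y$ be a double cover of a curve of genus at least two with $r>0$ branch points. Let $F_0$ be a curve of genus at least two with a fixed point free involution. The quotient $X$ of $Y'\times F_0$ by the diagonal involution is smooth, and $X\to Y$ is isotrivial with general fiber $F_0$. Since $Y'\times F_0\to X$ is \'etale of degree two,
$$
\frac{\vol_X(K_X)}{2}=\Big(\deg K_Y+\frac r2\Big)\deg K_{F_0}>\deg K_Y\cdot\deg K_{F_0}.
$$
The same surface exists over $\C$. Hence the implication from isotriviality to equality in \cite[Theorem 1.4]{CJPW} needs an additional hypothesis.
\end{example}

\begin{example}
Suppose that $f$ is smooth and that $X\times_YY'\cong F_0\times Y'$ over $Y'$ for some finite surjective morphism $Y'\to Y$ from a normal variety. This morphism may be inseparable. The divisor $K_{X/Y}+f^*D_Y$ pulls back to the sum of the pull-backs of $K_{F_0}$ and $D_Y$. Volumes are multiplied by the degree under finite pull-back, so the K\"unneth formula shows that \eqref{product} is an equality for every big $D_Y$.
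\end{example}

\end{document}
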